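# A homological criterion for removable singularities of analytic sets and closed positive currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Sigma$ be a closed subset of a complex manifold with $\mathcal H^{2p}(\Sigma)=0$, or more generally purely $2p$-unrectifiable and of $\sigma$-finite $\mathcal H^{2p}$-measure. We prove that a purely $p$-dimensional analytic set, or a closed positive current of bidimension $(p,p)$, extends across $\Sigma$ if and only if its cohomology class does. This removes the hull, boundedness and Stein hypotheses from Chirka's removability theorems and weakens their metric hypothesis. We also answer questions of Chirka on topological submanifolds, and show that neither unrectifiability nor positivity can be dropped.

## 1. Known results and new results

Let $M$ be a second countable complex manifold of dimension $n$, let $1\le p\le n$, and let $\Sigma\subset M$ be closed. Analytic subsets of an open set are understood to be relatively closed. The set $\Sigma$ is *$p$-removable* if every purely $p$-dimensional analytic subset $A$ of $M\setminus\Sigma$ has analytic closure in $M$. We write $H_c^*$ for Čech cohomology with compact supports.

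### Previous results

Shiffman [Sh] proved that $\Sigma$ is $p$-removable if $\mathcal H^{2p-1}(\Sigma)=0$. Harvey [H] extended this to closed positive currents. Stout [St, Theorem 3.8.18] found that for $p=1$ a topological hypothesis allows one to gain a dimension.

The strongest results of this kind that I know are Chirka's [C1]. Let $M$ be a domain in $\mathbb C^n$, let $\Sigma$ be bounded, and put $\Sigma_b=\overline\Sigma\cap\partial M$. Then $\Sigma$ is $p$-removable if
$$
\mathcal H^{2p}(\Sigma)=0,\qquad H_c^{2p-1}(\Sigma;\mathbb Z)=0,\qquad \widehat{\Sigma_b}\cap\Sigma=\varnothing. \tag{1}
$$
The hat denotes the polynomial hull. For $p=1$ the rational hull suffices, which covers the case $\mathcal H^2(\overline\Sigma)=0$. These results carry over to domains in Stein manifolds. Other extension theorems, such as those of [EM, DEE], impose complex-analytic conditions on $\Sigma$, for example complete pluripolarity.

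Chirka asks whether the hull condition in (1) can be replaced by a simpler one. He also asks whether the propagation and gluing theorems for $C^1$ submanifolds of dimension $2p-1$ hold for topological submanifolds [C1, §§6–7].

### New results

Call the closed set $\Sigma$ **$p$-thin** if it has $\sigma$-finite $\mathcal H^{2p}$-measure and is purely $2p$-unrectifiable. The latter means that it meets every $C^1$ submanifold of real dimension $2p$ in an $\mathcal H^{2p}$-null set. Every closed $\mathcal H^{2p}$-null set is $p$-thin.

**Theorem A.** *Let $\Sigma$ be a $p$-thin subset of any complex manifold $M$. Let $T$ be a closed positive current of bidimension $(p,p)$ on $M\setminus\Sigma$. The following are equivalent.*

1. *The class of $T$ in $H^{2n-2p}(M\setminus\Sigma;\mathbb R)$ is the restriction of a class on $M$.*
2. *$T$ has locally finite mass near $\Sigma$, and its extension by zero $\widetilde T$ is closed on $M$.*

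*A purely $p$-dimensional analytic subset $A$ of $M\setminus\Sigma$ has analytic closure if and only if its current of integration $[A]$ satisfies condition 1.*

**Theorem B.** *Let $\Sigma$ be $p$-thin. Suppose that $H_c^{2p-1}(\Sigma;\mathbb R)=0$, or merely that the restriction map $H_c^{2p-1}(M;\mathbb R)\to H_c^{2p-1}(\Sigma;\mathbb R)$ is onto. Then $\Sigma$ is $p$-removable. Moreover, every closed positive current of bidimension $(p,p)$ on $M\setminus\Sigma$ extends to a closed positive current on $M$.*

Since $H_c^*(\Sigma;\mathbb R)=H_c^*(\Sigma;\mathbb Z)\otimes\mathbb R$, Theorem B weakens the first two conditions in (1) and deletes the third. It also contains the theorems of Shiffman and Harvey, because an $\mathcal H^{2p-1}$-null set has topological dimension at most $2p-2$. Here are two examples covered by Theorem B but not by (1).

* Let $p\ge2$ and $M=\mathbb C^{n-p+1}\times\mathbb D^{p-1}$. Take $\Sigma=E\times\mathbb D^{p-1}$, where $E$ is an arc or a Cantor set with $\mathcal H^2(E)=0$. Here all of $\Sigma$ lies in $\widehat{\Sigma_b}$.
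* Let $p<n$, and let $E\subset\mathbb R$ be the symmetric self-similar Cantor set of dimension $p/n$. Take any bi-Lipschitz copy of $E^{2n}$ in $M$. It has positive $\mathcal H^{2p}$-measure.

Now let $S\subset M$ be a closed subset which is a connected topological $(2p-1)$-manifold without boundary. A purely $p$-dimensional analytic subset $A$ of $M\setminus S$ has homological boundary $k(A)[S]$ for an integer $k(A)$, defined in §2.

**Theorem C.** *Suppose that $S$ is $p$-thin.*

*(a) If $\overline A$ is analytic (possibly empty) near one point of $S$, then $\overline A$ is analytic in $M$. Likewise, a closed positive current of bidimension $(p,p)$ on $M\setminus S$ with a closed extension near one point of $S$ extends across all of $S$.*

*(b) Let $A_1\ne A_2$ be irreducible $p$-dimensional analytic subsets of $M\setminus S$ with $\overline{A_1}\cap\overline{A_2}=S$. The following are equivalent:*

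* *(i) $A_1\cup S\cup A_2$ is analytic;*
* *(ii) $k(A_1)k(A_2)\le0$;*
* *(iii) $A_1\cup A_2$ has finite volume near some point of $S$.*

*These conditions hold if some nonempty open piece of $S$ is the image of a ball under a Lipschitz homeomorphism.*

Part (a) proves the statement proposed after Corollary 3 in [C1]. The last theorem shows that the hypotheses are needed.

**Theorem D.** *(a) Let $\Sigma\subset\mathbb C^n$, $n\ge2$, be compact, totally disconnected, and of $\sigma$-finite $\mathcal H^2$-measure. Its images under all bi-Lipschitz homeomorphisms of $\mathbb C^n$ are $1$-removable if and only if it is purely $2$-unrectifiable.*

*(b) There are a topological embedding $\Phi:\widehat{\mathbb C}\to\mathbb C^3$ of the Riemann sphere and a Jordan curve $J\subset\mathbb C$ such that $\Phi$ is holomorphic inside $J$, antiholomorphic outside $J$, and $\mathcal H^2(\Phi(J))=0$.*

Part (b) shows that Theorem A fails for differences of analytic sets. It also gives a negative answer to Chirka's gluing question under the sole assumption $\mathcal H^{2p}(S)=0$. For his variant with $\mathcal H^{2p-1}(S)<\infty$, Theorem C gives a positive answer when $p=1$ (compare Lawrence [L]) or when $k(A_1)k(A_2)\le 0$. I do not settle the remaining case of that variant.

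The proof of Theorem A uses local proper projections, as in [Sh], and a version for currents of the argument principle used in [St, C1]. The topological hypothesis is applied directly to obtain a local mass bound, so no hull or Plateau problem is needed.

## 2. The homological boundary

Put $m=2p$. Let $\mathcal D^j$ denote smooth real $j$-forms with compact support, and let $dV$ be the volume form of $\mathbb R^m=\mathbb C^p$.

The de Rham sheaves of $M$, restricted as sheaves to $\Sigma$, form a soft resolution of the constant sheaf. Hence the complex $\mathcal D^*(M)/\mathcal D^*(M\setminus\Sigma)$ computes $H_c^*(\Sigma;\mathbb R)$; see [Br, Chapter II]. Thus $H_c^{m-1}(\Sigma;\mathbb R)$ is the quotient of
$$
\mathcal Z=\{\phi\in\mathcal D^{m-1}(M): d\phi=0\text{ near }\Sigma\}
$$
by $d\mathcal D^{m-2}(M)+\mathcal D^{m-1}(M\setminus\Sigma)$.

Let $T$ be a closed real current of dimension $m$ on $M\setminus\Sigma$. For $\phi\in\mathcal Z$, the form $d\phi$ has compact support in $M\setminus\Sigma$, so we may define
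$$
b_T(\phi)=T(d\phi).
$$
This descends to a linear functional on $H_c^{m-1}(\Sigma;\mathbb R)$. Dualizing the exact sequence
$$
H_c^{m-1}(\Sigma)\to H_c^m(M\setminus\Sigma)\to H_c^m(M)
$$
and using Poincaré duality, we obtain
$$
b_T=0\iff\text{the cohomology class of }T\text{ extends to }M. \tag{2}
$$

If $T=[A]$, then $b_T$ is the real image of the boundary of the integral Borel–Moore fundamental class of $A$ [BH]. So if $\Sigma=S$ is a connected oriented topological $(m-1)$-manifold, then $b_{[A]}=k(A)[S]$ with $k(A)\in\mathbb Z$. If $S$ is not orientable, then $H_c^{m-1}(S;\mathbb R)=0$, and we put $k(A)=0$.

## 3. Proof of Theorems A and B

If $p=n$, then $\Sigma$ is Lebesgue null and $T$ is a locally constant function, so Theorem A is immediate. The lemmas below also hold in that case, Lemma 1 trivially. We therefore write the proofs for $p<n$.

**Lemma 1.** *Let $B\subset\mathbb C^n$ be a ball centred at $0$, and let $K\subset\overline B$ be compact and $p$-thin.*

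*(a) For almost every complex linear map $\pi:\mathbb C^n\to\mathbb C^p$, the set $\pi(K)$ is Lebesgue null and $\mathcal H^1(K\cap\ker\pi)=0$.*

*(b) Every smooth map $F:\overline B\to\mathbb R^m$ is a $C^1$ limit of smooth maps $F_j$ with $F_j(K)$ Lebesgue null.*

*Proof.* When $\mathcal H^m(K)=0$, the assertions about images are trivial. In general we use the Besicovitch–Federer theorem for transversal families [HJJL, Theorem 1.2]. It says that a measurable purely $m$-unrectifiable set of finite $\mathcal H^m$-measure has null image under almost every member of a transversal family $P_\lambda:\mathbb R^N\to\mathbb R^m$. It extends at once to $\sigma$-finite measure.

For linear maps depending linearly on $\lambda$, transversality holds if the maps $\lambda\mapsto P_\lambda v$, $|v|=1$, are surjective with Jacobians bounded below. This is true for the family of all real linear maps to $\mathbb R^m$ and for the family of all complex linear maps to $\mathbb C^p$. In both cases the Jacobian equals $1$.

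The complex family gives the first assertion of (a). For (b), apply the real family to the graph $\{(x,F(x)):x\in K\}$, which is a bi-Lipschitz copy of $K$. Choose linear maps $P_j$ that send the graph to null sets and converge to the projection onto the last factor. Put $F_j(x)=P_j(x,F(x))$.

For the second assertion of (a), let $l=2np$ and
$$
Y=\{(x,\pi):x\in K\setminus\{0\},\ \pi(x)=0\}.
$$
Locally, $Y$ is a smooth image of a subset of $K\times\mathbb R^{l-m}$. Since $\mathcal H^{m+1}(K)=0$, we have $\mathcal H^{l+1}(Y)=0$. By Eilenberg's inequality [F, 2.10.25], the fibre of $Y$ over almost every $\pi$ has zero length. ∎

The next lemma is a standard property of locally normal currents. We include the proof.

**Lemma 2.** *Let $T$ be a closed $m$-dimensional current with measure coefficients on an open set $\Omega\subset\mathbb C^n$. Let $F:\Omega\to\mathbb R^m$ be smooth, and let $E\subset\mathbb R^m$ be a Borel null set. Then the measure $\mu=T\wedge F^*dV$ satisfies $|\mu|(F^{-1}(E))=0$.*

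*Proof.* Fix $\psi\in C_c^\infty(\Omega)$ and put $\nu=F_*(\psi\mu)$. Choose constant forms $\sigma_i$ with $d(g\sigma_i)=\partial_i g\,dV$ for all smooth $g$. Since $T$ is closed,
$$
\Big|\int\partial_i g\,d\nu\Big|=\big|T\big(d\psi\wedge F^*(g\sigma_i)\big)\big|\le C\sup|g|.
$$
Thus the first derivatives of $\nu$ are measures. So $\nu$ is given by a BV function, and $\nu(E)=0$. This says that $\int_{F^{-1}(E)}\psi\,d\mu=0$ for every $\psi$, which proves the lemma. ∎

**Lemma 3 (mass bound).** *Let $\Sigma$ be $p$-thin, let $a\in\Sigma$, and let $T$ be closed and positive of bidimension $(p,p)$ on $M\setminus\Sigma$. Suppose that*
$$
|b_T(\phi)|\le C_0\sup|\phi|
$$
*for all $\phi\in\mathcal Z$ supported in a fixed neighbourhood of $a$. Then $T$ has finite mass near $a$.*

*Proof.* Take a small coordinate ball $B$ centred at $a=0$, and put $K=\Sigma\cap\overline B$. Let $\pi$ be a surjective map as in Lemma 1(a). Choose linear coordinates $(z,w)\in\mathbb C^p\times\mathbb C^{n-p}$ with $\pi(z,w)=z$.

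Since $K\cap\ker\pi$ has zero length, it misses the sphere $\{z=0,\ |w|=r\}$ for almost every $r$. Hence there are $0<r'<r$ and an open cube $U=I^m$ about $0$ such that $\overline U\times\{|w|\le r\}\subset B$ and the compact set
$$
W=\overline U\times\{r'\le|w|\le r\}
$$
misses $\Sigma$. Fix a smooth function $\chi(w)\ge0$, supported in $\{|w|<r\}$ and equal to $1$ near $\{|w|\le r'\}$. The set $E=\pi(K)$ is compact and null. Fix $\theta_0\in C_c^\infty(U\setminus E)$ with integral $1$.

Let $\theta\in C_c^\infty(U\setminus E)$ satisfy $0\le\theta\le1$. Put $c=\int\theta\,dV$ and $g=\theta-c\theta_0$. We claim that there is $\eta\in\mathcal D^{m-1}(U)$ with
$$
d\eta=g\,dV,\qquad \sup|\eta|\le C_1, \tag{3}
$$
where $C_1$ is independent of $\theta$. To see this, fix $e\in C_c^\infty(I)$ with integral $1$, and set
$$
g_i=e(x_1)\cdots e(x_i)\int g\,dx_1\cdots dx_i .
$$
Then $g_0=g$ and $g_m=0$. The function $g_{i-1}-g_i$ has zero integral in $x_i$. Its primitive $h_i$ in that variable therefore lies in $C_c^\infty(U)$ and is bounded by a constant times $\sup|g|$. Since $g=\sum\partial_i h_i$, (3) follows.

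Put $\phi=\chi\,\pi^*\eta$. Then
$$
d\phi=d\chi\wedge\pi^*\eta+\chi\,\theta(z)\,\pi^*dV-c\,\chi\,\theta_0(z)\,\pi^*dV.
$$
Each of the three terms has compact support in $B\setminus\Sigma$. So $\phi\in\mathcal Z$, and
$$
T(\chi\theta\,\pi^*dV)=b_T(\phi)+c\,T(\chi\theta_0\,\pi^*dV)-T(d\chi\wedge\pi^*\eta).
$$
The right side is bounded independently of $\theta$. This follows from (3), the inequality $0\le c\le\operatorname{vol}U$, and the finite mass of $T$ on $W$.

The measure $T\wedge\pi^*dV$ is positive. Letting $\theta$ increase to $1_{U\setminus E}$ shows that it has finite mass on $(U\setminus E)\times\{|w|<r'\}$. By Lemma 2, applied on $B\setminus\Sigma$, it has no mass over $E$. So it has finite mass near $a$.

This holds for a dense set of maps $\pi$. The forms $\pi^*dV$, for all $\pi$, span the constant $(p,p)$-forms [D, III.1.4]. Hence finitely many of the good maps $\pi$ already give a basis. Every coefficient of $T$ is a linear combination of the corresponding measures $T\wedge\pi^*dV$, so it has finite mass near $a$. ∎

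The next lemma does not use positivity.

**Lemma 4 (closedness).** *Let $\Sigma$ be $p$-thin. Let $T$ be a closed real $m$-dimensional current on $M\setminus\Sigma$ whose mass is locally finite in $M$. If $b_T=0$, then $\widetilde T$ is closed.*

*Proof.* By a partition of unity, it suffices to work in a relatively compact coordinate ball $B$ and prove that
$$
\widetilde T(df\wedge dx_{i_2}\wedge\dots\wedge dx_{i_m})=0\qquad\text{for }f\in C_c^\infty(B).
$$
Put $K=\Sigma\cap\overline B$ and $F=(f,x_{i_2},\dots,x_{i_m})$. Take $F_j\to F$ as in Lemma 1(b), and let $f_j$ be the first component of $F_j$. On $B\setminus\Sigma$, the finite measures $\mu_j=T\wedge F_j^*dV$ converge in total variation to $\mu=T\wedge F^*dV$. We must show that $\mu(B\setminus\Sigma)=0$.

Let $\tau:\mathbb R\to[0,1]$ be smooth and vanish on $[-\delta,\delta]$. Take $j$ so large that $|f_j-f|<\delta$. For $\theta\in C_c^\infty(\mathbb R^m\setminus F_j(K))$ define
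$$
h(y)=\int_0^{y_1}\tau(t)\,\theta(t,y_2,\dots,y_m)\,dt,\qquad \phi=F_j^*(h\,dy_2\wedge\dots\wedge dy_m).
$$
The form $\phi$ vanishes outside $\operatorname{supp}f$, since $|f_j|<\delta$ there. Its differential $\tau(f_j)\,\theta(F_j)\,F_j^*dV$ vanishes near $\Sigma$. Hence $\phi\in\mathcal Z$, and
$$
\int\tau(f_j)\,\theta(F_j)\,d\mu_j=b_T(\phi)=0.
$$

Let $\theta\ge 0$ increase to the indicator function of $\mathbb R^m\setminus F_j(K)$. Lemma 2 and dominated convergence give $\int\tau(f_j)\,d\mu_j=0$. Letting $j\to\infty$ gives $\int\tau(f)\,d\mu=0$. Letting $\tau$ increase to $1_{\mathbb R\setminus\{0\}}$ gives $\mu(\{f\ne0\})=0$.

Finally, $\{f=0\}$ is the preimage of a hyperplane under $F$. So $\mu(\{f=0\})=0$ by Lemma 2. ∎

**Proof of Theorem A.** By (2), condition 1 says that $b_T=0$. Lemmas 3 and 4 then give condition 2. Conversely, the class of $\widetilde T$ extends the class of $T$.

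Suppose that $T=[A]$ satisfies these conditions. Siu's theorem [Si] says that, for $c>0$, the set where a closed positive current has Lelong number at least $c$ is analytic. For $\widetilde T$ and $c=1$, this set is closed, contains $A$, and lies in $\operatorname{supp}\widetilde T=\overline A$. So it equals $\overline A$.

Conversely, if $\overline A$ is analytic, then it is purely $p$-dimensional, and $[\overline A]$ is a closed extension of $[A]$. ∎

**Proof of Theorem B.** By hypothesis, every class in $H_c^{m-1}(\Sigma;\mathbb R)$ is represented by a form $\phi$ that is closed on all of $M$. Hence $b_T=0$ for every $T$, and Theorem A applies. ∎

## 4. Proof of Theorem C

(a) Suppose that $T$ has a closed extension to an open set $U$ meeting $S$. Then $b_T(\phi)=0$ for all $\phi\in\mathcal Z$ supported in $U$. These forms represent the image of
$$
H_c^{m-1}(S\cap U;\mathbb R)\to H_c^{m-1}(S;\mathbb R).
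$$
This map is onto because $S$ is a connected $(m-1)$-manifold. So $b_T=0$, and Theorem A applies.

(b) Write $k_i=k(A_i)$ and $X=A_1\cup S\cup A_2=\overline{A_1\cup A_2}$.

*(i) implies (ii) and (iii).* If $X$ is analytic, then it has locally finite volume, and $k_1+k_2=0$ by Theorem A.

*(ii) implies (i).* Suppose first that $k_1k_2<0$. The positive current $T=|k_2|[A_1]+|k_1|[A_2]$ has $b_T=0$, so $\widetilde T$ is closed. As above, $X$ is the set where its Lelong number is at least $1$. Hence $X$ is analytic.

Otherwise we may assume $k_1=0$. Then $V=\overline{A_1}$ is an irreducible analytic set containing $S$. The set $A_2$ is analytic in $M\setminus V$, and its closure misses $A_1\subset V$. The Thullen–Remmert–Stein theorem (see [C2]) says that a purely $p$-dimensional analytic set in the complement of an irreducible $p$-dimensional analytic set $V$ has analytic closure if it does so near one point of $V$. So $\overline{A_2}$ is analytic, and hence so is $X$.

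*(iii) implies (i).* We may assume $k_1k_2\ne0$. Put $T=k_2[A_1]-k_1[A_2]$, so that $b_T=0$. By Lemma 4, $\widetilde T$ is closed near a point of $S$.

Harvey and Shiffman [HS] proved that a closed, locally integer rectifiable current of bidimension $(p,p)$ with $\mathcal H^{2p+1}$-null support is a holomorphic chain. Hence the support $X$ of $\widetilde T$ is analytic near that point. Now apply (a).

*The Lipschitz condition.* Let $g$ be a Lipschitz homeomorphism from a ball onto $S\cap U$. For $\phi\in\mathcal Z$ supported in $U$, evaluation on the fundamental class is integration, so
$$
|b_{[A_i]}(\phi)|=\Big|k_i\int g^*\phi\Big|\le C\sup|\phi|.
$$
Lemma 3 gives (iii). ∎

## 5. Proof of Theorem D(a)

If $\Sigma$ is purely $2$-unrectifiable, then its bi-Lipschitz images are $1$-thin and totally disconnected. Theorem B applies to them.

Otherwise, after a real rotation, $\Sigma$ contains the graph of a Lipschitz map $g:\mathbb C\to\mathbb C^{n-1}$ over a compact set $E$ of positive area. By Uy's theorem [U], for every compact $E\subset\mathbb C$ of positive area there is a bounded nonconstant Lipschitz function $f$ on $\mathbb C$ that is holomorphic off $E$.

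Put $\mathbf f=(f,0,\dots,0)$, let $G$ be the graph of $\mathbf f$, and define the bi-Lipschitz map
$$
h(z,w)=(z,\ w-g(z)+\mathbf f(z)).
$$
Then $G\setminus h(\Sigma)$ is an analytic curve in $\mathbb C^n\setminus h(\Sigma)$. It is dense in $G$ because $h(\Sigma)$ is totally disconnected. If $G$ were analytic, it would be a one-sheeted analytic cover of $\mathbb C$. Then $f$ would be entire, contradicting Liouville's theorem. ∎

## 6. Proof of Theorem D(b)

Let $\kappa(X)=\inf\sum(\operatorname{diam}X_i)^2$, where the infimum is over countable covers of $X$. This content is subadditive, is at most a constant times $\mathcal H^2$, and has the same null sets as $\mathcal H^2$. If $X$ is compact and $\kappa(X)<\varepsilon$, then the same inequality holds for a neighbourhood of $X$.

Let $\Psi$ be a continuous map from a compact planar region $Q$ to $\mathbb C^n$. A *complex piece* of $\Psi$ is a closed Jordan disc $\Delta\subset\operatorname{int}Q$ with a homeomorphism $\psi:\overline{\mathbb D}\to\Delta$, of either orientation, such that $\Psi\circ\psi$ is holomorphic in $\mathbb D$. We say that $\Psi$ has *defect less than $\varepsilon$* if there are finitely many disjoint complex pieces $\Delta_i$ with
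$$
\kappa\Big(\Psi\big(Q\setminus\textstyle\bigcup\operatorname{int}\Delta_i\big)\Big)<\varepsilon .
$$

**Lemma 5.** *Let $P=[-1,1]\times[0,1]\subset\mathbb R^2\subset\mathbb C^2$. The inclusion of $\partial P$ extends to continuous maps $P\to\mathbb C^2$ of arbitrarily small defect.*

*Proof.* Use coordinates $(z,w)$ and fix $\rho\in(0,1)$. In the cylinder $\{|z|=1\}\times\mathbb R$, let $\Gamma$ be the loop formed by the lower semicircle at height $w=0$, the upper semicircle at height $w=1$, and the segments $\{\pm1\}\times[0,1]$.

Choose an annular neighbourhood $Z$ of $\Gamma$ in the cylinder with area less than $\rho$. It contains the graph of a continuous function on the circle. Hence it contains the graph of a Laurent polynomial $q$ that is real on the circle. Contract $\partial P$ in four stages.

1. Move $\partial P$ to $\Gamma$ by sweeping out two half-discs in the complex lines $w=0$ and $w=1$, keeping the vertical sides fixed.
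2. Move $\Gamma$ inside $Z$ to the graph of $q$ over $|z|=1$.
3. Move along the complex annulus $\{w=q(z),\ \rho\le|z|\le1\}$.
4. Contract the resulting loop inside $\{|z|\le\rho,\ |w|\le L\}$, where $L=\max_{|z|=\rho}|q|$.

This defines a map $\Psi_0:P\to\mathbb C^2$ equal to the identity on $\partial P$. Take an integer $N>L/\rho$, and put
$$
\alpha_j(z,w)=\big(z,(w+j)/N\big),\qquad 0\le j<N.
$$
The rectangles $\alpha_j(P)$ tile $P$. Define $\Psi=\alpha_j\circ\Psi_0\circ\alpha_j^{-1}$ on $\alpha_j(P)$. This map is continuous and equals the identity on $\partial P$.

The $N$ copies of stages 1 and 3 parametrize complex half-discs and annuli, together with segments. Finitely many disjoint complex pieces cover all of these except for total area less than $\rho$.

The copies of stage 2 lie in $\bigcup_j\alpha_j(Z)$. Each $\alpha_j$ divides area on the cylinder by $N$, so this union has area less than $\rho$.

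All copies of stage 4 lie within distance $2\rho$ of the segment $\{0\}\times[0,1]$, so their union has content $O(\rho)$. The defect is therefore $O(\rho)$, with an absolute constant. ∎

Write $\mathbb T=\mathbb R/\mathbb Z$ and $I=[0,1]$. Call a pair $(\Phi,e)$ *admissible* if the following hold.

* The map $e:\mathbb T\times I\to\mathbb C\setminus\{0\}$ is a smooth embedding onto an annulus $R$. The components of $\widehat{\mathbb C}\setminus R$ are $D^+\ni0$, bounded by $e(\mathbb T\times\{0\})$, and $D^-\ni\infty$.
* The map $\Phi:\widehat{\mathbb C}\to\mathbb C^3$ is smooth and injective, holomorphic on $D^+$, and antiholomorphic on $D^-$.

If all conditions except injectivity hold, then injectivity can be achieved by an arbitrarily small perturbation. Indeed, take cutoff functions $\chi^\pm$ with disjoint supports, equal to $1$ on $\overline{D^\pm}$. Take a smooth function $\sigma$ that is nonzero exactly on $\operatorname{int}R$. The map
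$$
u=(\chi^+,\ z\chi^+,\ \chi^-/\bar z,\ \sigma,\ z\sigma):\widehat{\mathbb C}\to\mathbb C^5
$$
is injective, holomorphic on $D^+$, and antiholomorphic on $D^-$. For linear $\lambda:\mathbb C^5\to\mathbb C^3$ and $x\ne y$, the equation $(\Phi+\lambda u)(x)=(\Phi+\lambda u)(y)$ imposes six independent real conditions on $\lambda$. The pairs $(x,y)$ form a $4$-manifold, so $\Phi+\lambda u$ is injective for almost every $\lambda$. In particular, admissible pairs exist.

**Lemma 6.** *Given an admissible pair $(\Phi,e)$ and $\varepsilon>0$, there is an admissible pair $(\Phi',e')$ such that:*

1. *$|\Phi'-\Phi|<\varepsilon$ and $\overline{D^\pm}\subset D'^\pm$;*
2. *$\kappa(\Phi'(R'))<\varepsilon$;*
3. *each arc $e'(\{s\}\times I)$ has diameter less than $\varepsilon$ and lies in $e([s-\varepsilon,s+\varepsilon]\times I)$.*

*Proof. Step 1: make the defect small.* Use piecewise affine interpolation and a cutoff to change $\Phi$ slightly inside $R$, so that it is piecewise real affine outside a collar of $\partial R$ of arbitrarily small area. With a fine enough mesh, the Lipschitz constant increases by at most $1$.

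Choose finitely many disjoint closed squares $Q_\nu\subset\operatorname{int}R$, with sides $r_\nu$, on which the map is affine. Let them cover so much of $R$ that the image of the rest has content less than $\varepsilon/2$. The squares can be taken arbitrarily small.

Identify $Q_\nu$ affinely with $P$. The map on $Q_\nu$ is then the restriction of a complex affine map $\ell_\nu:\mathbb C^2\to\mathbb C^3$ with Lipschitz constant at most $Cr_\nu$, where $C$ depends only on $\Phi$. Replace it by $\ell_\nu\circ\Psi_P$, where $\Psi_P$ is one fixed map from Lemma 5 of defect less than $\rho$. Call the resulting map of the sphere $\Psi$. Its defect on $R$ is less than
$$
\varepsilon/2+C^2\rho\sum r_\nu^2\le\varepsilon/2+C^2\rho\operatorname{area}(R).
$$
First choose $\rho$ to make this less than $\varepsilon$. Then choose the squares so small that $|\Psi-\Phi|<\varepsilon/4$ and $\Psi$ oscillates by less than $\varepsilon/4$ on each square.

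By the Schoenflies theorem, we may precompose $\Psi$ with homeomorphisms of the squares, fixed on their boundaries, so that the complex pieces become round discs $\Delta_i$. We may also arrange that $\Psi$ is holomorphic or antiholomorphic in each of them, according to the orientation of the piece. Give these discs the signs $+$ and $-$ respectively. The defect is unchanged, and $|\Psi-\Phi|<\varepsilon/2$. The discs can be placed anywhere in the interiors of their squares and can be arbitrarily small.

*Step 2: connect the pieces of each sign.* Use the coordinates $(s,t)$ given by $e$. Take $\delta>0$ small, so that in particular all the squares lie in $\{\delta<t<1-\delta\}$. Place the discs so that they are convex in these coordinates and have disjoint $s$-projections of length less than $\delta/2$.

A *positive tooth* is a segment $\{s\}\times[0,1-\delta]$, and a *negative tooth* is a segment $\{s\}\times[\delta,1]$. Through the centre of each disc run a tooth of the same sign. Add further teeth, missing the discs, so that the signs alternate and consecutive teeth are less than $\delta$ apart.

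Let $K^\pm$ be the union of $\overline{D^\pm}$ with the teeth and discs of sign $\pm$. These are disjoint continua, each with connected complement. The map $\Psi$ is holomorphic in the interior of $K^+$ and antiholomorphic in the interior of $K^-$.

Apply Mergelyan's theorem in the variable $z$ on $K^+$ and in the variable $1/\bar z$ on $K^-$, then patch and smooth. This gives a smooth map $\Phi'$, arbitrarily close to $\Psi$, that is holomorphic near $K^+$ and antiholomorphic near $K^-$.

*Step 3: choose the new annulus.* The complement of $K^+\cup K^-$ is an open annulus that runs up and down between the teeth. Horizontal cross-cuts divide it into a cyclic chain of regions of diameter $O(\delta)$.

Remove thin smoothly bounded disc neighbourhoods $D'^\pm$ of $K^\pm$, on which $\Phi'$ is respectively holomorphic and antiholomorphic. Choose them so that the cross-cuts divide the remaining closed annulus $R'$ into quadrilaterals.

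Assign to the successive cross-cuts cyclically increasing parameters $s_j$. Take each $s_j$ between the $s$-coordinates of the two teeth adjacent to that cross-cut. Let $e'$ be a diffeomorphism onto $R'$ that maps the rectangles $[s_j,s_{j+1}]\times I$ onto the successive quadrilaterals, with $t=0$ going to $\partial D'^+$. For small $\delta$, property 3 holds.

Since $R'$ misses the discs $\Delta_i$, properties 1 and 2 hold if $\Phi'$ was chosen close enough to $\Psi$. Finally, perturb $\Phi'$ slightly to make it injective. ∎

**Proof of Theorem D(b).** Apply Lemma 6 repeatedly, passing from $(\Phi_k,e_k)$ to $(\Phi_{k+1},e_{k+1})$ with parameter $\varepsilon_k$. For $k\ge1$ choose $\varepsilon_k\le\varepsilon_{k-1}/2$ so small that:

* $4\varepsilon_k<|\Phi_k(x)-\Phi_k(y)|$ whenever the spherical distance from $x$ to $y$ is at least $1/k$;
* the closed $2\varepsilon_k$-neighbourhood of $\Phi_k(R_k)$ has content less than $\varepsilon_{k-1}$;
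* $|e_k(s,t)-e_k(s',t)|<2^{-k}$ whenever $|s-s'|\le\varepsilon_k$.

The maps $\Phi_k$ converge uniformly to a map $\Phi$ with $|\Phi-\Phi_k|\le2\varepsilon_k$. By the first condition, $\Phi$ is injective. It is holomorphic on the domain $D^+_\infty=\bigcup D_k^+$ and antiholomorphic on the domain $D^-_\infty=\bigcup D_k^-$. The remaining set is $J=\bigcap R_k$, and the second condition gives $\mathcal H^2(\Phi(J))=0$.

By the third condition and Lemma 6(3), we have $|e_{k+1}-e_k|\le2^{-k}+\varepsilon_{k-1}$. So $e_k(s,t)$ converges uniformly to a map $\gamma(s)$, independent of $t$, whose image is $J$. Moreover,
$$
\gamma(s)\in e_k([s-2\varepsilon_k,s+2\varepsilon_k]\times I)\qquad\text{for all }k.
$$
For two distinct values of $s$, these sets are disjoint when $k$ is large. Hence $\gamma$ is injective, and $J$ is a Jordan curve. ∎

**Consequences.** Put $S=\Phi(J)$, $A_1=\Phi(D^+_\infty)$ and $A_2=\Phi(D^-_\infty)$. The maps $\Phi:D^\pm_\infty\to\mathbb C^3\setminus S$ are proper. By Remmert's proper mapping theorem, $A_1$ and $A_2$ are irreducible analytic curves in $\mathbb C^3\setminus S$. They are disjoint, and $\overline{A_1}\cap\overline{A_2}=S$. The union $A_1\cup S\cup A_2$ is compact and infinite, so it is not analytic. Thus gluing fails across a Jordan curve of zero area.

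Now let $T=[A_1]-[A_2]$ and $\phi\in\mathcal Z$. Smooth $\Phi$ near $J$, staying in the region where $d\phi=0$. Stokes' theorem on the sphere gives $T(d\phi)=0$, so $b_T=0$. But $T$ has infinite mass near every point of $S$, by Theorem C(b). So positivity is essential in Theorem A.

Taking products with $\mathbb C^{p-1}$ gives both counterexamples for every $p$.
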